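# Uncorrelated automatic sequences: a complete classification, and a power saving for generalised Rudin–Shapiro sequences

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A sequence $u$ over $q$ letters is **$\ell$-uncorrelated** if, for all $0=r_1<\dots<r_\ell$, every value of $(u_{n+r_1},\dots,u_{n+r_\ell})$ occurs with natural density $q^{-\ell}$. It is **$k$-automatic** if its kernel $\{n\mapsto u_{k^mn+j}: m\ge0,\ 0\le j<k^m\}$ is finite.

Let $G$ be a nontrivial finite abelian group. A sequence is **block-additive** of rank $L+1$ in base $k$ if $u_n=\sum_{i\ge0}f(x_i,\dots,x_{i+L})$. Here $x_0,x_1,\dots$ are the base-$k$ digits of $n$, and $f$ is $G$-valued with $f(0,\dots,0)=0$. Such sequences are $k$-automatic. A **generalised Rudin–Shapiro sequence** is one of rank 2 for which $f$ is a *difference matrix*: for $i\ne j$, the function $f(i,\cdot)-f(j,\cdot)$ takes all values in $G$ equally often.

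### Previous results

The main theorems of Marcovici, Stoll and Tahay [MST], extending [GSS, T], say that a generalised Rudin–Shapiro sequence is 2-uncorrelated and satisfies
$$\#\{n<N:u_{n+r}-u_n=g\}=\frac N{|G|}+O(r\log N)\qquad(r\ge1,\ N\ge2).\tag{1}$$
The best related results I know are these.

- **Alphabets and bases.** Square difference matrices are known only over $p$-groups, and are conjectured not to exist over other groups (see [H]). For an alphabet size with $\omega\ge2$ distinct prime factors, Tahay [T] combines sequences in different bases. For fixed $r$ his error term is $N^{1-1/\omega}\log N$. Konieczny [K] gives an algorithm and a sufficient condition for binary pattern sequences, and notes that the condition is vacuous in many bases.
- **Higher orders.** The case $\ell\ge3$ was left open in [MST]. Jugé and Marcovici [JM] found 3-uncorrelated binary sequences. They also settled the binary block-additive sequences of rank at most 5 and the ternary ones of rank at most 3.
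- **Dependence on the shift.** The errors in [GSS, T, MST] are at least linear in $r$. For the classical Rudin–Shapiro block of length $N=2^m$, the largest aperiodic autocorrelation has order $N^{0.7302\ldots}$; see [ACDES, KL] and the work of Choi cited in [KL].

### New results

Both conclusions of [MST] can be achieved over every finite abelian group.

**Theorem 1.** *Suppose every prime factor of $|G|$ divides $k$. Then there is a 2-uncorrelated sequence $u\in G^{\mathbb N}$ that satisfies (1) and is block-additive in a base that is a power of $k$. In particular, $u$ is $k$-automatic. If $|G|=2$, it is 3-uncorrelated.*

No automatic sequence does better, in either the base or the order.

**Theorem 2.** *Let $k,q,\ell\ge2$. An $\ell$-uncorrelated $k$-automatic sequence over $q$ letters exists if and only if*

1. *every prime factor of $q$ divides $k$, and*
2. *$\ell=2$ or $(\ell,q)=(3,2)$.*

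This settles the higher-order question of [MST] for all automatic sequences. The exclusion of $\ell\ge4$ is a short application of Rao's bound [R]. The substantial new parts are the construction, the necessity of condition 1, and the exclusion of $\ell=3$ for $q\ge3$.

For the sequences of [MST] themselves we improve the error terms. Put
$$\lambda_1=\sqrt{1-\frac1k},\qquad \lambda_2=\frac{1+\sqrt{1+4(k-1)^2}}{2k},\qquad \theta_i=1+\tfrac12\log_k\lambda_i\in(\tfrac12,1).$$

**Theorem 3.** *Let $u$ be a generalised Rudin–Shapiro sequence in base $k$, and let $I\subset\mathbb N$ be any interval of $N\ge1$ integers. Let $r\ge1$, let $r_0$ be the largest power of $k$ dividing $r$, and put*
$$E=r_0^{1-\theta_1}\min(r,N)^{\theta_1}\bigl(1+\log^+(N/r)\bigr).$$
*Then for all $g,g'\in G$,*
$$\#\{n\in I:u_{n+r}-u_n=g\}=\frac N{|G|}+O_k(E),$$
$$\#\{n\in I:(u_n,u_{n+r})=(g,g')\}=\frac N{|G|^2}+O_k\bigl(E+N^{1/2}\min(r,N)^{\theta_2-1/2}\bigr).$$

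Equidistribution therefore holds whenever $r_0=o(N)$, however large $r$ is. The earlier bounds require $r=o(N)$, and [MST] gives no rate for pairs. The factor $r_0^{1-\theta_1}$ is necessary, and $N^{1/2}$ is the true order of the second error for fixed $r$. I do not claim that the exponents $\theta_i$ are optimal; for $k=2$ we have $\theta_1=3/4$.

## 2. The construction

Let $\Sigma$ be a finite set of digits and $f:\Sigma^{L+1}\to G$. For $x,y\in\Sigma^{\mathbb Z}$ differing in finitely many places, put
$$\Delta_f(x,y)=\sum_{i\in\mathbb Z}\bigl(f(y_i,\dots,y_{i+L})-f(x_i,\dots,x_{i+L})\bigr).$$
Call $f$ **separating** if $\Delta_f(x,y)$ is uniform on $G$ whenever

- the digits in positions $\le0$ are fixed, with $x_0\ne y_0$, and
- the common digits $x_i=y_i$ for $i\ge1$ are independent and uniform.

Of these random digits, only $x_1,\dots,x_L$ affect $\Delta_f$. Call $h$ **good for $G$** if there is a separating function with $|\Sigma|=h$. The dot product on $\mathbb F_p^e$ shows that $p^e$ is good for $\mathbb Z_p=\mathbb Z/p\mathbb Z$ when $e\ge1$. The main task is to bring other primes into $h$.

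A **weighing matrix of weight $m$** is a square array whose cells are empty or contain an element of $\mathbb Z_p$, with two properties:

- every row and column has $m$ nonempty cells;
- for any two distinct rows, the differences over the columns where both are nonempty take all values equally often, possibly zero times.

Direct sums and permutations of rows or columns preserve these properties.

**Lemma 4.** *Let $Q\equiv1\pmod p$ be a prime power and $m=Q^2$. There is a power $h_0$ of $p$ such that, for every multiple $h$ of $h_0$, the cells of an $mh\times mh$ array can be partitioned into the supports of $h$ weighing matrices of weight $m$.*

*Proof.* Step 1 is classical. Steps 2 and 3 adapt Wilson's method for block designs [W].

*Step 1: one matrix.* Let $\mathbb F$ be a finite field with a surjective homomorphism $\operatorname{ind}:\mathbb F^*\to\mathbb Z_p$. Index rows and columns by representatives of the one-dimensional subspaces of $\mathbb F^{s+1}$. Put $\operatorname{ind}(a\cdot b)$ in cell $(a,b)$ when $a\cdot b\ne0$. For distinct rows $a,a'$, the ratio $(a\cdot b)/(a'\cdot b)$ takes each value of $\mathbb F^*$ on $|\mathbb F|^{s-1}$ columns. So this is a weighing matrix of weight $|\mathbb F|^s$.

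The choices $(|\mathbb F|,s)=(Q^2,1)$ and $(Q,2)$ give weight $m$ and the coprime sizes $Q^2+1$ and $Q^2+Q+1$. Hence, for a large power $v$ of $p$, there is a weighing matrix $W$ of weight $m$ and size $mv$ that is a direct sum of at least three blocks. Let $\Omega$ be its index set and $\Gamma$ the 0–1 matrix of its support.

*Step 2: a multiple cover.* Choose $a,c$ with $\Gamma_{ac}=1$, a row $b$ in a second block, and a column $d$ in a third block. For the transposition matrices $\sigma=(a\,b)$ and $\tau=(c\,d)$,
$$(I-\sigma)\Gamma(I-\tau)=(e_a-e_b)(e_c-e_d)^T.$$
Permuted copies of the right side generate all integer matrices with zero row and column sums. One such matrix is $J-v\Gamma$, where $J$ is the all-ones matrix. So $J$ is an integer combination of permuted copies of $\Gamma$.

The sum of all permuted copies of $\Gamma$ is $DJ$ for some integer $D>0$. Writing $\lambda=\lambda_0+tD$ with $0\le\lambda_0<D$, we see that $\lambda J$ is a nonnegative integer combination of these copies for every large $\lambda$. Take $\lambda$ to be a power of $p$. We obtain permuted copies $W_1,\dots,W_{\lambda v}$ of $W$ that cover every cell exactly $\lambda$ times.

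*Step 3: removing the multiplicity.* For each cell $(a,b)$ choose labels $\mu_i(a,b)\in\mathbb Z_\lambda$, $1\le i\le\lambda v$, which are distinct on the $\lambda$ indices $i$ covering that cell. Fix $o\in\Omega$. For $\varepsilon\in\mathbb Z_\lambda$ and $\xi,\eta\in\mathbb Z_\lambda^\Omega$ with $\xi_o=\eta_o=0$, put
$$\rho(a,b)=\xi_a-\xi_b+\eta_a+\varepsilon.$$
In an array indexed by $\Omega\times\mathbb Z_\lambda^\Omega$, place a copy of $W_i$ with its row $a$ at $(a,\rho(a,\cdot))$ and its column $b$ at $(b,\rho(\cdot,b)+\mu_i(\cdot,b))$.

Fix $(i,\eta)$ and let $(\xi,\varepsilon)$ vary. Each row and each column of $\rho$ then runs through $\mathbb Z_\lambda^\Omega$ exactly once. So these copies form a direct sum, which is a weighing matrix of full size. There are $h_0=v\lambda^{|\Omega|}$ pairs $(i,\eta)$, and the size is $mh_0$.

No cell is covered twice. Indeed, the row and column indices of a covered cell determine $a$, $b$ and $\mu_i(a,b)$, hence $i$. Then $\rho(a,\cdot)$ determines $\xi$, the vector $\rho(\cdot,b)$ determines $\eta$, and $\varepsilon$ follows. By counting, every cell is covered.

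For $h=h_0h'$, take Kronecker products with the $h'$ cyclic permutation matrices of size $h'$. ∎

**Lemma 5.** *In the setting of Lemma 4, if $h_0\mid h$ and $h$ is good for $\mathbb Z_p$, then so is $mh$.*

*Proof.* Let $\iota(a,b)\in\{1,\dots,h\}$ be the index of the matrix covering $(a,b)$, and let $w(a,b)$ be its entry. Given a separating $f$ on $h$ digits, define
$$f'(x_0,\dots,x_{L+1})=w(x_0,x_1)+f\bigl(\iota(x_0,x_1),\dots,\iota(x_L,x_{L+1})\bigr).$$
Take $x,y$ as in the definition of separating, and put $x'_i=\iota(x_i,x_{i+1})$ and $y'_i=\iota(y_i,y_{i+1})$. Then
$$\Delta_{f'}(x,y)=\text{const}+\bigl(w(y_0,x_1)-w(x_0,x_1)\bigr)+\Delta_f(x',y').$$
Every row of $\iota$ contains each index $m$ times. So the digits $x'_i=y'_i$, $i\ge1$, are independent and uniform, and are independent of $x_1$.

Conditionally on any value of $x_1$ with $x'_0\ne y'_0$, the last term is uniform. Conditionally on an event $x'_0=y'_0=j$, the last term depends only on $(x'_i)_{i\ge1}$. The middle term is then independent of it, and is uniform because the $j$th matrix is a weighing matrix. ∎

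**Lemma 6.** *If $h$ is good for a subgroup $G'$ and for $G/G'$, then it is good for $G$.*

*Proof.* Let $f_1$ be separating for $G/G'$, of rank $R$, and let $\tilde f_1$ be any lift of it to $G$. Let $f_2$ be separating for $G'$, of rank $L+1$. Put
$$f=\tilde f_1(x_0,\dots,x_{R-1})+f_2(x_0,x_R,\dots,x_{LR}).$$
Condition on the digits in the positive positions not divisible by $R$. Then $\Delta_f$ is a constant plus $\Delta_{f_2}((x_{Ri})_i,(y_{Ri})_i)$, so it is uniform on a coset of $G'$. That coset is $\Delta_{f_1}(x,y)$, which is uniform on $G/G'$. ∎

**Proof of Theorem 1.** Let $K=k^t$, where $t$ is a large multiple of $2(p-1)$ for every prime $p$ dividing $|G|$. For such a $p$, the number $K$ is a large power of $p$ times factors $(\varpi^{p-1})^2$, with $\varpi\ne p$ a prime divisor of $k$. Repeated use of Lemma 5 shows that $K$ is good for $\mathbb Z_p$. By Lemma 6, $K$ is good for $G$.

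Take a separating $f$ on $K$ digits, and subtract a constant so that $f(0,\dots,0)=0$. Define $u_n=\sum_{i\in\mathbb Z}f(x_i,\dots,x_{i+L})$, where the base-$K$ expansion of $n$ is padded with zeros on both sides. The terms with $i<0$ add up to some function $\phi(x_0,\dots,x_{L-1})$. So $u$ is block-additive with weight $f+\phi(x_0,\dots,x_{L-1})-\phi(x_1,\dots,x_L)$.

*Proof of (1).* We use the fibre argument of [MST]. Call the intervals $[aK^j,(a+1)K^j)$ *aligned*. In an aligned interval of length $K^{s+L}$, all but at most $rK^L$ integers $n$ satisfy $n\bmod K^s<K^s-r$. For these, the highest position $c$ at which $n$ and $n+r$ differ is below $s$. It does not change when the digits of $n$ above $c$ are altered.

These integers therefore split into classes on which the digits up to $c$ are fixed and the next $L$ digits are uniform. On each class, $u_{n+r}-u_n$ is exactly equidistributed. Since $[0,N)$ is a union of $O(\log N)$ aligned intervals, (1) follows.

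*Equidistribution against periodic sequences.* We claim that $\chi(u_n)\psi(n)$ has mean zero if $\chi$ is a nontrivial character and $\psi$ has period $K^s$. Take $n$ uniform in an aligned interval of length $K^{s+j(2L+1)}$. Cut the free positions from $s$ upward into $j$ blocks of length $2L+1$, and condition on all digits except the $j$ central ones.

Up to a constant, $\chi(u_n)$ is then a product of $j$ independent factors, each coming from the windows that contain one central digit. The modulus of the conditional mean of a factor depends only on the other digits of its block. It is less than 1 for some choice of those digits, by the separating property for sequences that differ in one position. So the average over the interval is $O(\gamma^j)$ for some $\gamma<1$, which proves the claim.

*Conclusion.* Let $\chi_1,\dots,\chi_\ell$ be characters, not all trivial, with product $\chi$. We must show that
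$$\prod_i\chi_i(u_{n+r_i})=\chi(u_n)\prod_i\chi_i(u_{n+r_i}-u_n)$$
has mean zero. The last product agrees with a $K^{s+L}$-periodic function outside a set of density at most $r_\ell/K^s$. If $\chi\ne1$, apply the claim and let $s\to\infty$. If $\chi=1$, and either $\ell=2$ or $(\ell,|G|)=(3,2)$, then exactly two of the $\chi_i$ are nontrivial and they are conjugate. In that case (1) applies. ∎

## 3. Rigidity of white automatic sequences

Extend sequences by zero to negative indices. For bounded $y$, let $M(y)$ be the limit of $(\log N)^{-1}\sum_{n=1}^Ny(n)/n$ along a fixed nonprincipal ultrafilter. This mean is positive and shift-invariant, and equals the natural mean when that exists. Put $\|y\|^2=M(|y|^2)$, and call $y$ **null** if $\|y\|=0$.

Define $(zy)(n)=y(n-1)$ and $(\Lambda_jy)(n)=y(kn+j)$ for $0\le j<k$. Let $(\Phi y)(n)=y(n/k)$ if $k\mid n$, and $0$ otherwise. Then
$$y=\sum_jz^j\Phi\Lambda_jy,\qquad \Phi z=z^k\Phi,\qquad M(\Phi y)=\frac{M(y)}k,\qquad M(y)=\frac1k\sum_jM(\Lambda_jy).\tag{2}$$
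The shift $z$ is unitary for $\|\cdot\|$, so every bounded sequence has a spectral measure on the unit circle $\mathbb T$. Integrals over $\mathbb T$ use normalised Lebesgue measure.

Throughout this section, $x$ is an integer-valued, non-null, $k$-automatic sequence that is **white**, meaning $M(x\cdot z^rx)=0$ for $r\ne0$. Each $k^{j/2}\Phi^jx$ then has constant spectral density $\|x\|^2$.

Let $\mathcal K$ be the kernel of $x$ and $\mathcal R=\mathbb Q[z^{\pm1}]$. Let $\mathcal M$ be the $\mathcal R$-module generated, modulo null sequences, by all $\Phi^jy$ with $y\in\mathcal K$ and $j\ge0$. We need four facts about it.

**(a) $\mathcal M$ is torsion-free.** Sequences with absolutely continuous spectral measure form a shift-invariant linear space. This space is stable under multiplication by periodic sequences, since multiplication by $\zeta^n$ rotates the spectral measure. It contains $\Phi y$ if and only if it contains $y$. So it is stable under each $\Lambda_j$, and it contains $\mathcal M$. A nonzero Laurent polynomial has finitely many zeros, which gives (a).

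**(b) $\mathcal E=\mathcal M\otimes_{\mathcal R}\mathbb Q(z)$ has finite dimension $d$.** By (2), every finite subset lies in the span of $\Phi^m\mathcal K$ for large $m$.

**(c) $\Phi$ preserves linear independence over $\mathbb Q(z)$.** Suppose $\sum_ip_i\Phi y_i=0$, and write $p_i=\sum_{j<k}z^jp_{ij}(z^k)$. Applying $\Lambda_j$ gives $\sum_ip_{ij}y_i=0$.

**(d) The sequences $\Phi^jx$ span $\mathcal E$.** Choose among them a basis $(y_i)$ of their span. By (c), $(\Phi^my_i)$ is another basis of it. Every nonzero polynomial divides a nonzero polynomial in $z^{k^m}$, so there is a relation $p(z^{k^m})x=\sum_ip_i\Phi^my_i$ with $p\ne0$. Applying $m$ operators $\Lambda_j$ shows that the span contains $\mathcal K$. The span is also stable under $\Phi$.

Fix this basis $y_1,\dots,y_d$, which consists of integer-valued $k$-automatic sequences. Let $S(z)$ be its spectral density matrix. It is integrable and positive semidefinite, and for every vector $P$ of Laurent polynomials,
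$$\Bigl\|\sum_iP_iy_i\Bigr\|^2=\int P^*SP.$$

The next lemma is in the spirit of Szegő's theorem on power series with finitely many distinct coefficients.

**Lemma 7.** *No nonzero smooth function $p:\mathbb T\to\mathbb C^d$ satisfies $Sp=0$ almost everywhere.*

*Proof.* For $n=k^m$, let $T_n$ be the Gram matrix of the $dn$ sequences $z^ay_i$, $0\le a<n$.

Let $Y(t)$ list the values at $t$ of all kernel elements of $y_1,\dots,y_d$. It takes finitely many values. For $0\le j<n$, the integer vector $w=(y_i(nt+j-a))_{i,a}$ is determined by $j$ and $(Y(t),Y(t-1))$. By (2), each value $w$ therefore has $M$-frequency $\nu(w)=0$ or $\nu(w)\ge c/n$, with $c>0$ independent of $n$.

We have $T_n=\sum_w\nu(w)ww^T$. The vectors with $\nu(w)>0$ span $\mathbb Q^{dn}$, since no nontrivial rational combination of the $z^ay_i$ is null. Keeping $dn$ independent ones, whose determinant is a nonzero integer, gives
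$$\det T_n\ge(c/n)^{dn}.\tag{3}$$

Suppose $p$ exists. Choose $L$ such that $\sum_{\zeta^L=1}|p(\zeta z)|^2>0$ on $\mathbb T$. Let $p_n$ be the Fourier partial sum of $p$ with frequencies in $[-n/4,n/4]$. Then $\|p-p_n\|_\infty$ decays faster than every power of $n$.

Let $\phi$ be a polynomial in $z^L$, of degree less than $n/2$ in $z$. The frequencies of $\phi p_n$ lie among $n$ fixed consecutive integers. By the choice of $L$, we have $\|\phi p_n\|_2\gg\|\phi\|_2$ for large $n$. Since $Sp=0$ and $\|\phi\|_\infty^2\le n\|\phi\|_2^2$,
$$\int(\phi p_n)^*S(\phi p_n)\ll n\,\|p-p_n\|_\infty^2\,\|\phi\|_2^2.$$
So for any fixed $B$ and large $n$, at least $n/(2L)$ eigenvalues of $T_n$ are at most $n^{-B}$. The others have product at most $\exp(\operatorname{tr}T_n)=e^{O(n)}$. Taking $B>2Ld$ contradicts (3). ∎

Let $v_j(z)\in\mathbb R(z)^d$ be $k^{j/2}$ times the coordinate vector of $\Phi^jx$ in the basis $(y_i)$.

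**Proposition 8.** *For almost every $z\in\mathbb T$, $\ \sup_j|v_j(z)|<\infty$.*

*Proof.* We use three standard facts [BCR, D]:

- sets defined from semialgebraic sets by quantifiers are semialgebraic;
- a semialgebraic set has a semialgebraic section over its projection;
- a semialgebraic function of one variable is real analytic outside a finite set.

Comparing spectral densities gives $v_j^*Sv_j=\|x\|^2$ almost everywhere. On $\mathbb T$, the entries of $v_jv_j^*$ are rational functions of $z$. So there is a $J$ such that every pair $(v_jv_j^*,\|x\|^2)$ is a $\mathbb C(z)$-linear combination of the pairs with $j\le J$.

Away from the poles of $v_0,\dots,v_J$, let $\mathcal C(z)$ be the convex set of positive semidefinite matrices $X$ with
$$v_j(z)^*Xv_j(z)=\|x\|^2\qquad(j\le J).$$
Outside a countable set of $z$, these equations imply the same equation for every $j$. Also $S(z)\in\mathcal C(z)$ almost everywhere.

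Put $\mathcal N(z)=\bigcap_{X\in\mathcal C(z)}\ker X$. The set $\{(z,w):0\ne w\in\mathcal N(z)\}$ is semialgebraic. If its projection to $\mathbb T$ were infinite, the set would have a smooth section over some arc. Multiplying that section by a bump function would contradict Lemma 7.

Hence $\mathcal N(z)=0$ for all but finitely many $z$. For such $z$, an average of finitely many members of $\mathcal C(z)$ is positive definite. So for almost every $z$, all the $v_j(z)$ lie on one ellipsoid. ∎

## 4. The obstruction in the order

**Proposition 9.** *Let $x$ be as in Section 3. If its triple correlations $M(z^ax\cdot z^bx\cdot x)$ are square-summable over $(a,b)\in\mathbb Z^2$, then they all vanish.*

*Proof.* For $y,y',y''\in\mathcal M$, define the formal series
$$B(y,y',y'')=\sum_{a,b}M(z^ay\cdot z^by'\cdot y'')\,z_1^{-a}z_2^{-b}.$$
It is well defined modulo null sequences. With $z_3=(z_1z_2)^{-1}$, shift invariance gives
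$$B(py,p'y',p''y'')=p(z_1)p'(z_2)p''(z_3)\,B(y,y',y'').\tag{4}$$
By hypothesis, $\beta=B(x,x,x)$ lies in $L^2(\mathbb T^2)$. By (2),
$$\beta_j:=k^{3j/2}B(\Phi^jx,\Phi^jx,\Phi^jx)=k^{j/2}\beta(z_1^{k^j},z_2^{k^j}).$$

Put $V_j=v_j(z_1)\otimes v_j(z_2)\otimes v_j(z_3)\in\mathbb R(z_1,z_2)^{d^3}$. Choose a basis $(V_i)_{i\in F}$ of their span, and write $V_j=\sum_{i\in F}c_{ji}V_i$. Each $c_{ji}$ is the value at $V_j$ of an $\mathbb R(z_1,z_2)$-linear functional that does not depend on $j$. By Proposition 8, $\sup_j|c_{ji}|<\infty$ almost everywhere.

Clear denominators in this relation, pair it with the tensor $(B(y_a,y_b,y_c))_{a,b,c}$, and use (4). We get $D\beta_j=\sum_{i\in F}(Dc_{ji})\beta_i$ for some nonzero polynomial $D$. This is an identity in $L^2$, so $\beta_j=\sum_{i\in F}c_{ji}\beta_i$ almost everywhere.

It follows that $k^{-j/2}\beta_j\to0$ almost everywhere. But each $k^{-j/2}\beta_j$ has the same distribution as $\beta$. Hence $\beta=0$. ∎

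Now let $u$ be a 2-uncorrelated $k$-automatic sequence over $q$ letters. Fix a letter $g$ and put
$$x(n)=q\,\mathbf 1[u_n=g]-1\qquad(n\ge0).\tag{5}$$
This sequence is integer-valued, non-null, $k$-automatic and white.

If $u$ is 3-uncorrelated, the triple correlations of $x$ vanish for $(a,b)\ne(0,0)$. At $(0,0)$ the value is $M(x^3)=(q-1)(q-2)$. Proposition 9 forces $q=2$.

If $q=2$ and $u$ is 4-uncorrelated, the $\binom n2$ sequences $z^ax\cdot z^bx$ with $0\le a<b<n$ are orthonormal. They are functions of a window of length $n$. For $n=k^m$ this window takes only $O(n)$ values, as in Lemma 7. This is a contradiction for large $n$; it is Rao's argument [R].

An $\ell$-uncorrelated sequence is also $(\ell-1)$-uncorrelated, so condition 2 of Theorem 2 is necessary.

## 5. The obstruction in the base

Keep $x$ as in (5). We show that $q$ divides a power of $k$. The link between absolutely continuous spectrum and growth at rate $\sqrt k$ appears in [BS]. Here we strengthen it, for white sequences, to an exact identity that we can invert over $\mathbb Z[1/k]$ with bounded denominators.

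Let $\mathcal K_0$ be a recurrent class of the Markov chain on $\mathcal K$ that applies a uniformly random $\Lambda_j$. Let $(\pi_y)$ be its stationary distribution, which is positive and rational. Every $y\in\mathcal K_0$ is congruent to $-1$ modulo $q$ on $\mathbb N$, so it is non-null.

The submodule of $\mathcal M$ generated by $\mathcal K_0$ is finitely generated and torsion-free over the principal ideal domain $\mathcal R$. So it is free, of some rank $\rho\ge1$. Write a basis as a column $e$. There are rows $h_y$ and columns $g_y$ over $\mathcal R$ with
$$y=h_ye\quad(y\in\mathcal K_0),\qquad \sum_yg_yh_y=I.$$
By (2) and (c), we have $e=A(z)\Phi e$ for a matrix $A$ over $\mathcal R$ with $\det A\ne0$, and
$$h_y(z)A(z)=\sum_{j<k}z^jh_{\Lambda_jy}(z^k).\tag{6}$$
Put $A_m(z)=A(z)A(z^k)\cdots A(z^{k^{m-1}})$, so that $e=A_m\Phi^me$. Iterating (6) gives
$$A_m=\sum_yg_y(z)\sum_{a<k^m}z^ah_{y_{m,a}}(z^{k^m})\qquad\text{for certain }y_{m,a}\in\mathcal K_0.$$
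Hence the coefficients of all the $A_m$ have one common denominator.

*Step 1: $\int\log|\det A|^2\ge\rho\log k$.* By (d), each $e_i$ is a finite sum $\sum_lr_{il}(z)\Phi^lx$ with rational functions $r_{il}$. So $k^{m/2}\Phi^me_i$ has coordinate vector
$$\sum_lk^{-l/2}r_{il}(z^{k^m})\,v_{l+m}(z).$$
These vectors are bounded in probability as $m\to\infty$, by Proposition 8 and because $z\mapsto z^k$ preserves measure.

The rows of $k^{m/2}A_m^{-1}$ are their images under a fixed matrix of rational functions. So $k^{m\rho}|\det A_m|^{-2}$ is bounded in probability. By the ergodic theorem, $m^{-1}\log|\det A_m|^2\to\int\log|\det A|^2$ almost everywhere. The inequality follows.

*Step 2: an exact identity.* Write $A^*(z)=A(1/z)^T$, and put $H=\sum_y\pi_yh_y^*h_y$. This matrix is positive definite at every point of $\mathbb T$, because $\sum_yg_yh_y=I$. By (6) and stationarity,
$$\frac1k\sum_{\zeta^k=1}(A^*HA)(\zeta z)=kH(z^k).$$
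Applying the concavity of $\log\det$ and integrating gives $\int\log|\det A|^2\le\rho\log k$. By Step 1, equality holds. Strict concavity then forces the $k$ averaged matrices to coincide almost everywhere. Therefore, identically,
$$A^*(z)H(z)A(z)=kH(z^k).\tag{7}$$

*Step 3: reduction modulo $q$.* By (7), the finite set of zeros of $\det H$ in $\mathbb C^*$ is stable under $z\mapsto z^k$. It therefore lies in $\mathbb T$, and so it is empty. Thus $H^{-1}$ has entries in $\mathcal R$. Iterating (7),
$$A_m^{-1}=k^{-m}H(z^{k^m})^{-1}A_m^*(z)H(z).$$

Fix $y\in\mathcal K_0$ and put $\mathcal R'=\mathbb Z[1/k][z^{\pm1}]$. The last formula shows that, for a single integer $D\ge1$, all the elements $\Phi^my=h_y(z^{k^m})A_m^{-1}e$ lie in $\sum_iD^{-1}\mathcal R'e_i$. The ring $\mathcal R'$ is Noetherian, so the modules $\sum_{j\le m}\mathcal R'\Phi^jy$ stabilise. Hence there are $m\ge1$, $s\ge0$ and $P_j\in\mathbb Z[z^{\pm1}]$ such that
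$$k^s\Phi^my-\sum_{j<m}P_j\Phi^jy\quad\text{is null.}$$

This sequence is integer-valued. It is eventually periodic modulo $q$, because $\Phi^jy\equiv-\mathbf 1_{k^j\mathbb Z}$ on $\mathbb N$. Being null, it is eventually zero modulo $q$. So $k^s\mathbf 1_{k^m\mathbb Z}$ has period $k^{m-1}$ modulo $q$, which means $q\mid k^s$.

Condition 1 is therefore necessary. Together with Section 4 and Theorem 1 for $G=\mathbb Z_q$, this proves Theorem 2. ∎

## 6. Proof of Theorem 3

Implied constants in this section depend only on $k$. For a nontrivial character $\chi$, the difference condition implies that $U_\chi=k^{-1/2}(\chi(f(i,j)))_{i,j}$ is unitary.

For a digit $a$ and $0\le n<k^m$, put $P^\chi_{m,a}(n)=\prod_{i<m}\chi(f(x_i,x_{i+1}))$, where $x_0,\dots,x_{m-1}$ are the digits of $n$ and $x_m=a$. Put $P^\chi_{m,a}(n)=0$ for all other $n$. On the aligned interval $[tk^m,(t+1)k^m)$, the sequence $\chi(u_n)$ is a translate of $\chi(u_t)P^\chi_{m,\,t\bmod k}$.

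Fix nontrivial characters $\chi,\psi$, and define $k\times k$ matrices
$$R_m(s)_{ab}=k^{-m}\sum_n\overline{P^\chi_{m,a}(n)}\,P^\psi_{m,b}(n+s).$$
They vanish for $|s|\ge k^m$. Splitting each block into $k$ parts gives
$$R_{m+1}(s)=U_\chi^*T_m(s)U_\psi,\qquad T_m(s)_{ij}=R_m\bigl(s-(j-i)k^m\bigr)_{ij}.\tag{8}$$
Each $T_m(s)$ is triangular. If $\chi=\psi$ and $s\ne0$, then $\operatorname{tr}T_m(s)=\operatorname{tr}R_m(s)=\operatorname{tr}R_0(s)=0$.

Let $\lambda=\lambda_1$ if $\chi=\psi$, and $\lambda=\lambda_2$ otherwise. With $\kappa=1-1/k$ we have
$$\kappa\le\lambda<1,\qquad\lambda_1^2=\kappa,\qquad\lambda_2^2=\lambda_2/k+\kappa^2.$$
Write $\|\cdot\|$ for the Frobenius norm. Splitting $T$ into its diagonal and off-diagonal parts, put
$$\|T\|_\lambda^2=\lambda^{-1}\|T_{\rm diag}\|^2+\|T_{\rm off}\|^2.$$
Let $\Pi_t$ keep the entries with $j-i\equiv t\pmod k$ and replace the others by zero.

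**Lemma 10.** *Let $T$ be triangular, and traceless if $\chi=\psi$. Then $\|\Pi_t(U_\chi^*TU_\psi)\|_\lambda^2\le\lambda\|T\|_\lambda^2$.*

*Proof.* Put $Z=\Pi_t(U_\chi^*TU_\psi)$ and $Y=U_\chi ZU_\psi^*$. Then $\|Z\|^2=\langle T,Y\rangle$ and $\|Y\|=\|Z\|$.

Both $ZZ^*$ and $Z^*Z$ are diagonal, and all entries of $U_\chi,U_\psi$ have modulus $k^{-1/2}$. So every row and column of $Y$ has squared norm $\|Z\|^2/k$. Hence $\sum_{i,j}(j-i)|Y_{ij}|^2=0$. Each strictly triangular part of $Y$ therefore has squared norm at most $k-1$ times that of the other, and so at most $\kappa\|Y_{\rm off}\|^2$. By Cauchy–Schwarz,
$$\|Z\|^4\le\|T\|_\lambda^2\bigl(\lambda\|Y_{\rm diag}\|^2+\kappa\|Y_{\rm off}\|^2\bigr).\tag{9}$$

If $t\not\equiv0$, then $\|Z\|_\lambda=\|Z\|$, and the claim follows from $\kappa\le\lambda$.

If $t\equiv0$, we need $\|Z\|^2\le\lambda^2\|T\|_\lambda^2$. In this case
$$Y_{ii}=\frac1k\sum_a(\chi\bar\psi)(f(i,a))\,Z_{aa}.$$
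When $\chi=\psi$, the matrix $Y_{\rm diag}$ is scalar, hence orthogonal to $T$. Its term can be omitted from (9), leaving the factor $\kappa=\lambda_1^2$. When $\chi\ne\psi$, unitarity of $U_{\chi\bar\psi}$ gives $\|Y_{\rm diag}\|^2=\|Z\|^2/k$, and the factor is $\lambda_2/k+\kappa^2=\lambda_2^2$. ∎

*Short intervals.* Put $\mathcal Q_m=\sum_{s\equiv r\ (k^{m+1})}\|T_m(s)\|_\lambda^2$. At most two terms are nonzero, so $\mathcal Q_m\ll1$. Regrouping the entries in (8) gives
$$\mathcal Q_{m+1}=\sum_{s\equiv r\ (k^{m+1})}\bigl\|\Pi_{(r-s)/k^{m+1}}\bigl(U_\chi^*T_m(s)U_\psi\bigr)\bigr\|_\lambda^2.$$
Lemma 10 yields $\mathcal Q_{m+1}\le\lambda\mathcal Q_m$. This holds for all $m$ if $\chi\ne\psi$. If $\chi=\psi$, it holds once $k^m\ge r_0$, since then $s\ne0$ in the sum.

Define $F(X)=r_0^{1-\theta_1}X^{\theta_1}$ if $\chi=\psi$, and $F(X)=X^{\theta_2}$ otherwise. Using the trivial bound for the remaining $m$, we obtain
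$$\|k^mR_m(s)\|\ll F(k^m)\qquad\text{for }s\equiv r\pmod{k^m}.\tag{10}$$
The sum of $\bar\chi(u_n)\psi(u_{n+r})$ over an aligned interval of length $k^m$ consists of at most two entries of such matrices, with unimodular coefficients. So it is $O(F(k^m))$.

*Long intervals.* Let $k^{m_0-1}\le r<k^{m_0}$ and $m\ge m_0$. The relevant matrices are now $k^mR_m(r)$ and $k^mR_m(r-k^m)$.

An entry of the second involves only the last $k^{m_0}$ terms of one block and the first $k^{m_0}$ terms of the other. It is therefore a unimodular multiple of an entry of $k^{m_0}R_{m_0}(r-k^{m_0})$, and is $O(F(r))$ by (10).

Let $D_m$ be the diagonal part of $k^mR_m(r)$. By (8),
$$k^{m+1}R_{m+1}(r)=k\,U_\chi^*D_mU_\psi+O(F(r)).$$
As in Lemma 10, the diagonal part of $U_\chi^*D_mU_\psi$ is zero if $\chi=\psi$, and has norm $k^{-1/2}\|D_m\|$ otherwise. Starting from $\|D_{m_0}\|\ll F(r)$, we conclude that the aligned sum is $O(F(r))$ if $\chi=\psi$, and $O(F(r)(k^m/r)^{1/2})$ otherwise.

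*General intervals.* The interval $I$ is a disjoint union of aligned intervals, with at most $2k$ of each length $k^m\le N$. Summing the bounds gives
$$\sum_{n\in I}\bar\chi(u_n)\psi(u_{n+r})\ll\begin{cases}E,&\chi=\psi,\\ N^{1/2}\min(r,N)^{\theta_2-1/2},&\chi\ne\psi.\end{cases}$$
If exactly one character is trivial, the sum is $O(N^{1/2})$, because
$$\Bigl(\sum_nP^\chi_{m,a}(n)\Bigr)_a=k^{m/2}(1,\dots,1)\,U_\chi^m.\tag{11}$$
Fourier inversion on $G$ and on $G^2$ proves Theorem 3. ∎

**Sharpness.** For $r=k^v$ with $v\ge1$, the difference $u_{n+r}-u_n$ is constant on $[0,r/k)$. So the factor $r_0^{1-\theta_1}$ is needed. By (11), some aligned interval of length $N=k^m$ has $|\sum\chi(u_n)|\ge N^{1/2}$. So the error for pairs cannot be $o(N^{1/2})$ uniformly over intervals.
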